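\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\f}[2]{\frac{#1}{#2}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[NLS ground states on open books]{Sharp existence thresholds for doubly nonlinear Schr\"odinger ground states on open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the existence problem for ground states of prescribed mass on the open book made of $N$ half--spaces of dimension $n\geq2$. The energy contains two focusing subcritical powers, one acting on the pages and one on the binding. For $N\geq3$, ground states exist exactly on one side of a critical mass, the critical mass included, unless the two powers scale in the same way. In that case they exist for every mass up to a critical number of pages, and never beyond it. In high dimension this number differs by at most one from its counterpart on star graphs.

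No explicit stationary state is available in this setting. Nevertheless, we prove that a ground state is the same function on all pages but at most one, and on all of them when $N$ exceeds an explicit bound.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the minimization of the energy
\begin{equation}\label{F}
F(u)=\f12\int_{\B_N}|\nabla u|^2\,dy\,dx-\f1p\int_{\B_N}|u|^p\,dy\,dx-\f1q\int_\Gamma|u|^q\,dy
\end{equation}
under the constraint
\[
\int_{\B_N}|u|^2\,dy\,dx=\mu .
\]
Here $\B_N$ is the open book obtained by gluing $N$ copies (the \emph{pages}) of the half--space
\[
\Pi:=\{(y,x)\,:\,y\in\R^{n-1},\ x>0\},\qquad n\geq2,
\]
along their boundary $\Gamma\simeq\R^{n-1}$ (the \emph{binding}). Equivalently, $\B_N=\R^{n-1}\times S_N$, where $S_N$ is the star graph with $N$ half--lines. In particular $\B_2=\R^n$.

The space $H^1(\B_N)$ consists of the $N$--tuples $u=(u_1,\dots,u_N)$ of real functions in $H^1(\Pi)$ with the same trace on $\Gamma$, and an integral over $\B_N$ is the sum of the integrals over the pages. We let $H^1_\mu(\B_N)$ be the subset of functions of mass $\|u\|_2^2=\mu$, and we call \emph{ground state at mass $\mu$} a minimizer of $F$ on this set. We say that $u$ is \emph{symmetric} if $u_1=\dots=u_N$. Our purpose is to decide when ground states exist, in the whole $L^2$--subcritical range
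\begin{equation}\label{range}
2<p<2+\f4n,\qquad 2<q<2+\f2n,
\end{equation}
which is assumed throughout.

\smallskip
On metric graphs, that is for $n=1$, questions of this kind are well understood. A Kirchhoff vertex joining three or more half--lines supports no ground state \cite{ACFN12,AST15}, and on a general non--compact graph existence is decided by comparison with the soliton on the line \cite{AST16}. A linear attractive interaction at the vertex of $S_N$ restores ground states of small mass \cite{ACFN14}. For a nonlinear interaction, Adami, Boni and Dovetta \cite{ABD} found a sharp critical mass when $q\neq\f p2+1$, and a critical number of half--lines when $q=\f p2+1$. Their analysis rests on the complete list of positive stationary states, each of which is made of pieces of a soliton.

Much less is known in higher dimension. The linear theory of open books is developed in \cite{AK}. Le Coz and Shakarov \cite{LS} study minimizers of the action on two--dimensional books and their reduction to graphs. Soave, Verzini and Villata \cite{SVV} treat the mass--constrained problem on products of a Euclidean space and a \emph{compact} graph, where nothing can escape along the graph. On a single half--space, a threshold for least action solutions with a linear repulsive Robin condition was found by Berestycki and Wei \cite{BW}. To our knowledge, the mass--constrained problem on $\B_N$, $N\geq3$, has not been solved in any dimension $n\geq2$. The first two theorems solve it for every $n$.

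\begin{theorem}\label{thm1}
Let $N\geq3$ and $q\neq\f p2+1$. There is $\mu_N=\mu_N(n,p,q)\in(0,+\infty)$ such that the set of masses at which \eqref{F} has a ground state is
\begin{itemize}
\item[(i)] the interval $(0,\mu_N]$, if $q<\f p2+1$;
\item[(ii)] the interval $[\mu_N,+\infty)$, if $q>\f p2+1$.
\end{itemize}
The sequence $(\mu_N)$ is strictly decreasing in case (i) and strictly increasing in case (ii). Moreover, $\mu_NN^{-\rho}$ has a finite positive limit as $N\to+\infty$, where
\[
\rho:=\f{q\,(4-n(p-2))}{2(2q-p-2)} .
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $q=\f p2+1$. There is an integer $N_{n,p}\geq2$ such that
\begin{itemize}
\item[(i)] for $2\leq N\leq N_{n,p}$, the energy \eqref{F} has a ground state at every mass;
\item[(ii)] for $N>N_{n,p}$, it has a ground state at no mass.
\end{itemize}
\end{theorem}

Scaling trades the mass for a coupling constant in front of the last term of \eqref{F}, and this explains why there is at most one transition. What needs proof is that the transition occurs, and that ground states persist at the transition point. There the infimum equals the energy of the Euclidean soliton, so that some minimizing sequences do run away from the binding.

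Both facts follow from cutting the book in two parts. Two pages form a copy of $\R^n$, while the others form a smaller book, to which we assign the whole energy of the binding. Moving a small mass $t$ from the first part to the second has a cost of order $t$ and a gain of higher order. Hence a state that does better than the soliton must put a definite amount of mass outside its two heaviest pages, and this ties it to the binding.

Next we turn to the shape of ground states. On star graphs they are symmetric, as one sees by sliding the function along two half--lines so as to adjust its value at the vertex \cite{ABD}. On a book the trace is a function of $y$, and sliding changes its profile. We obtain the following result by a different argument.

\begin{theorem}\label{thm3}
Let $N\geq3$ and let $u$ be a ground state of \eqref{F}. Up to a change of sign, $u$ is positive. Either it is symmetric or, after relabelling the pages, $u_1>u_2=\dots=u_N$ in $\Pi$. The latter alternative does not occur if
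\begin{equation}\label{symm}
N\geq\f{2q}{q-2},\qquad\text{or if}\qquad q=\f p2+1\ \text{ and }\ N(N-2)^2\geq\f{4p}{p-2}.
\end{equation}
\end{theorem}

Unlike the existence theory, this description is not complete. We do not know whether an exceptional page can occur when \eqref{symm} fails, and we make no claim about uniqueness.

Finally, we locate the critical number of pages. Denote by $N_{1,p}$ the critical number of half--lines of \cite{ABD}, whose explicit characterization is recalled in \eqref{N1} below.

\begin{proposition}\label{prop4}
There is $\eps_0>0$, independent of $n$, such that $|N_{n,p}-N_{1,p}|\leq1$ whenever $p<2+\eps_0$. In particular, this holds for every admissible $p$ if $n\geq4/\eps_0$. Furthermore, uniformly in $n$,
\[
N_{n,p}\sqrt{(p-2)\,|\log(p-2)|}\to2\qquad\text{as }p\to2^+ .
\]
\end{proposition}

Section \ref{sec:prel} collects known facts and scaling estimates. Section \ref{sec:crit} contains the existence criterion and the proof of Theorem \ref{thm3}. Theorems \ref{thm1}--\ref{thm2} are proved in Section \ref{sec:main}, and Proposition \ref{prop4} in Section \ref{sec:num}.

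\smallskip
\textbf{Notation.} Norms are taken over the domain of the function involved. On any domain we write $E(u):=\f12\|\nabla u\|_2^2-\f1p\|u\|_p^p$, and we set $D(u):=\int_\Gamma|u|^q\,dy$.

\section{Preliminaries}\label{sec:prel}

\subsection{The problem on $\R^n$ and on star graphs}
It is classical (see \cite{C}) that, for some $\theta=\theta(n,p)\in(0,+\infty)$,
\begin{equation}\label{Rn}
\inf_{H^1_m(\R^n)}E=-\theta m^{1+2\beta},\qquad\beta:=\f{p-2}{4-n(p-2)},
\end{equation}
and that the infimum is attained by a continuous positive function. By even reflection,
\begin{equation}\label{half}
E(w)\geq-\theta(2m)^{2\beta}m\qquad\text{for every }w\in H^1_m(\Pi).
\end{equation}

The following one--dimensional results are needed only in Section \ref{sec:num}. Set $b:=\f{p-2}{6-p}$. For $n=1$ the infimum in \eqref{Rn} equals $-\theta_1m^{1+2b}$, with $\theta_1:=\theta(1,p)$. It is attained, for a suitable $\omega>0$, by
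\[
\phi_\omega(x)=\Big(\f{p\omega}2\Big)^{\f1{p-2}}\operatorname{sech}^{\f2{p-2}}\Big(\f{p-2}2\sqrt\omega\,x\Big).
\]
Let now $q=\f p2+1$ and define
\[
R(N):=\f{N\,\I(t_N)}{2\,\I(0)},\qquad \I(t):=\int_t^1(1-s^2)^{\f{4-p}{p-2}}\,ds,\qquad t_N:=\sqrt{\f p{p+2N^2}}.
\]
By \cite[Sections 2--4]{ABD}, among the symmetric functions of mass $m$ on $S_N$, the energy $E(\eta)-\f1q|\eta(0)|^q$ is minimized by a function equal to $\phi_\omega(\cdot+a)$ on each half--line, for some $\omega,a>0$. Its mass is $R(N)\|\phi_\omega\|_{L^2(\R)}^2$. Its energy is $-\f{6-p}{2(p+2)}\omega m$, which is the same formula as for a soliton. Therefore
\begin{equation}\label{star}
\min_{\eta\in H^1_m(S_N)\text{ symmetric}}\Big(E(\eta)-\f1q|\eta(0)|^q\Big)=-\theta_1R(N)^{-2b}m^{1+2b}.
\end{equation}
Note that $R(N)/N$ is increasing. The critical number of half--lines is
\begin{equation}\label{N1}
N_{1,p}=\max\{N\in\mathbb N\,:\,R(N)\leq1\}.
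\end{equation}

\subsection{Scaling and a priori estimates}
For $N\geq1$ and $\tau\geq0$ we set
\[
F_\tau(u):=E(u)-\f\tau qD(u),\qquad K_N(\tau):=\inf_{H^1_1(\B_N)}F_\tau .
\]
The formula $u(y,x)=\mu^{\f{2\beta}{p-2}}\hat u(\mu^\beta y,\mu^\beta x)$ defines a bijection $\hat u\mapsto u$ from $H_1^1(\B_N)$ to $H^1_\mu(\B_N)$, and
\begin{equation}\label{scale}
F(u)=\mu^{1+2\beta}F_{\tau(\mu)}(\hat u),\qquad\tau(\mu):=\mu^{\f{2q-p-2}{4-n(p-2)}}.
\end{equation}
Thus ground states at mass $\mu$ correspond to minimizers for $K_N(\tau(\mu))$, and from now on we work at mass one. Note that $K_N(\tau(\mu))$ is the ground state level divided by $\mu^{1+2\beta}$. The monotonicity of the analogous quotient was used for $n=1$ in \cite{ABD}.

\begin{lemma}\label{lem:basic}
Let $N\geq1$.
\begin{itemize}
\item[(i)] For every $\bar\tau>0$, the set of all $u\in H_1^1(\B_N)$ such that $F_\tau(u)\leq1$ for some $\tau\in[0,\bar\tau]$ is bounded in $H^1(\B_N)$, and $D$ is bounded on it.
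\item[(ii)] The function $K_N$ is finite, non--increasing and locally Lipschitz on $[0,+\infty)$. Moreover $K_N\leq-\theta$, and $K_N(\tau)\to-\infty$ as $\tau\to+\infty$.
\item[(iii)] Let $\gamma:=\min\big\{2\beta,\f{2(q-2)}{2-n(q-2)}\big\}>0$. If $u\in H^1(\B_N)$ has mass $t\in[0,1]$, then $F_\tau(u)\geq t^{1+\gamma}K_N(\tau)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $u\in H^1_1(\B_N)$, the Gagliardo--Nirenberg inequality on $\Pi$ gives $\|u\|_p^p\leq C\|\nabla u\|_2^{n(p-2)/2}$ and
\begin{equation}\label{trace}
D(u)\leq q\int_\Pi|u_1|^{q-1}|\partial_xu_1|\leq q\|u_1\|_{2q-2}^{q-1}\|\partial_xu_1\|_2\leq C\|\nabla u\|_2^{1+\f{n(q-2)}2}.
\end{equation}
By \eqref{range} both powers of $\|\nabla u\|_2$ are smaller than $2$, and (i) follows.

By (i), on $[0,\bar\tau]$ the function $K_N$ is a finite infimum of non--increasing affine functions with bounded slopes. Functions in $C_c^\infty(\R^n)$ can be translated into one page, so that $K_N\leq-\theta$ by density. Testing with a fixed $u$ with $D(u)>0$ gives the limit, and (ii) is proved.

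As for (iii), assume $t>0$ and write $u(y,x)=\sqrt t\,\lambda^{n/2}\hat u(\lambda y,\lambda x)$, with $\lambda=t^{\gamma/2}$ and $\hat u\in H_1^1(\B_N)$. Then
\[
F_\tau(u)=t\Big(\f{\lambda^2}2\|\nabla\hat u\|_2^2-\f1p\,t^{\f{p-2}2}\lambda^{\f{n(p-2)}2}\|\hat u\|_p^p-\f\tau q\,t^{\f{q-2}2}\lambda^{1+\f{n(q-2)}2}D(\hat u)\Big).
\]
By the choice of $\gamma$, neither $t^{\f{p-2}2}\lambda^{\f{n(p-2)}2}$ nor $t^{\f{q-2}2}\lambda^{1+\f{n(q-2)}2}$ exceeds $\lambda^2$. Hence $F_\tau(u)\geq t\lambda^2F_\tau(\hat u)\geq t^{1+\gamma}K_N(\tau)$.
\end{proof}

\section{Existence criterion and shape of ground states}\label{sec:crit}

We start with the estimate obtained by cutting the book in two parts.

\begin{lemma}\label{lem:gap}
Let $N\geq3$. Then $E\geq-\theta$ on $H_1^1(\B_N)$. Furthermore, for every $\bar\tau>0$ there is $\delta>0$ such that
\begin{equation}\label{gap}
u\in H_1^1(\B_N),\quad\tau\in(0,\bar\tau],\quad F_\tau(u)<-\theta\qquad\Longrightarrow\qquad\tau D(u)\geq\delta .
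\end{equation}
\end{lemma}

\begin{proof}
Label the pages so that the masses $m_i:=\|u_i\|_2^2$ are non--increasing, and set $t:=m_3+\dots+m_N$. The pair $(u_1,u_2)$ is a function of mass $1-t$ on $\R^n$, so that by \eqref{Rn}
\begin{equation}\label{pair}
E(u_1)+E(u_2)\geq-\theta(1-t).
\end{equation}
For $i\geq3$ we have $m_i\leq\f13$, hence $E(u_i)\geq-\theta(2/3)^{2\beta}m_i$ by \eqref{half}. Summing up,
\begin{equation}\label{Egap}
E(u)\geq-\theta+ct,\qquad c:=\theta\big(1-(2/3)^{2\beta}\big)>0,
\end{equation}
which proves the first claim.

Assume now that $F_\tau(u)<-\theta$. The function $(u_3,\dots,u_N)\in H^1(\B_{N-2})$ has mass $t$ and the same trace as $u$. By \eqref{pair} and Lemma \ref{lem:basic},
\[
-\theta>F_\tau(u)\geq-\theta(1-t)+t^{1+\gamma}K_{N-2}(\bar\tau).
\]
This forces $t>t_0:=\big(\theta/|K_{N-2}(\bar\tau)|\big)^{1/\gamma}$. Then \eqref{Egap} yields $\f\tau qD(u)=E(u)-F_\tau(u)>ct_0$.
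\end{proof}

The next criterion is proved by concentration--compactness \cite{L}. Its last assertion is the analogue of the criteria on graphs in \cite{AST16,ABD}. The first one will be needed at the threshold, where $K_N(\tau)=-\theta$.

\begin{proposition}\label{prop:comp}
Let $N\geq2$ and $\tau>0$. If $K_N(\tau)$ has a minimizing sequence $(u^j)$ with $\liminf_jD(u^j)>0$, then it is attained. In particular, it is attained if $K_N(\tau)<-\theta$.
\end{proposition}

\begin{proof}
The sequence is bounded in $H^1(\B_N)$. Tile $\Gamma$ by unit cubes $C_k$. By \eqref{range}, the trace operator $H^1(C_k\times(0,1))\to L^q(C_k)$ is compact, and its norm does not depend on $k$. Summing over $k$ gives
\[
D(u^j)\leq C\|u_1^j\|_{H^1(\Pi)}^2\,\sup_k\|u^j\|_{L^q(C_k)}^{q-2}.
\]
After translations in $y$, we may thus assume that $\|u^j\|_{L^q(C_0)}$ stays away from zero. Along a subsequence, $u^j\rightharpoonup u$ in $H^1(\B_N)$, almost everywhere on the pages and almost everywhere on $\Gamma$, and $u\not\equiv0$.

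Set $m:=\|u\|_2^2\in(0,1]$, so that $\|u^j-u\|_2^2\to1-m$. The Brezis--Lieb lemma \cite{BL}, applied on the pages and on $\Gamma$, gives $F_\tau(u^j)=F_\tau(u)+F_\tau(u^j-u)+o(1)$. By Lemma \ref{lem:basic}(iii),
\[
K_N(\tau)\geq F_\tau(u)+(1-m)^{1+\gamma}K_N(\tau)\geq\big(m^{1+\gamma}+(1-m)^{1+\gamma}\big)K_N(\tau).
\]
As $K_N(\tau)<0$, this implies $m=1$, and then $F_\tau(u)\leq K_N(\tau)$.

Finally, $E\geq-\theta$ on $H_1^1(\B_N)$, by \eqref{Rn} if $N=2$ and by Lemma \ref{lem:gap} otherwise. So, if $K_N(\tau)<-\theta$, every minimizing sequence satisfies $\liminf_jD(u^j)>0$.
\end{proof}

We now examine minimizers. If $u$ attains $K_N(\tau)$, then for every $\varphi\in H^1(\B_N)$
\begin{equation}\label{EL}
\int_{\B_N}\big(\nabla u\cdot\nabla\varphi+\omega u\varphi-|u|^{p-2}u\varphi\big)=\tau\int_\Gamma|u|^{q-2}u\varphi ,
\end{equation}
where
\begin{equation}\label{omega}
\omega=\|u\|_p^p+\tau D(u)-\|\nabla u\|_2^2\geq-2F_\tau(u)>0 .
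\end{equation}
By interior regularity, each $u_i$ is a $C^2$ solution of $-\Delta u_i+\omega u_i=|u_i|^{p-2}u_i$ in $\Pi$.

\begin{lemma}\label{lem:order}
Let $N\geq3$, $\tau>0$, and let $u$ attain $K_N(\tau)$. Up to a change of sign, $u$ is positive on every page and almost everywhere on $\Gamma$. If $u$ is not symmetric, then, after relabelling the pages, $u=(U,v,\dots,v)$ with $U>v$ in $\Pi$.
\end{lemma}

\begin{proof}
Assume first that $u\geq0$. Taking symmetric test functions in \eqref{EL}, we see that the even extension of $u_1+\dots+u_N$ is a nontrivial non--negative weak supersolution of $-\Delta+\omega$ in $\R^n$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, it is bounded away from zero on compact sets. Hence the trace of $u$ is positive, no $u_i$ vanishes identically, and $u_i>0$ by the strong maximum principle. For a general minimizer this applies to $|u|$. Then each $u_i$ has a constant sign, and the signs agree because the traces do.

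Let $u>0$ and $i\neq j$. Replacing $u_i,u_j$ by $\max(u_i,u_j),\min(u_i,u_j)$ changes neither the trace, nor the mass, nor any term of the energy. We thus obtain another minimizer, with the same $\omega$ by \eqref{omega}. Consequently $d:=\max(u_i,u_j)-u_j\geq0$ satisfies $-\Delta d+\omega d\geq0$ in $\Pi$, and either $d\equiv0$ or $d>0$. Exchanging $i$ and $j$, we conclude that any two components of $u$ are either equal or strictly ordered.

Let $v$ be the smallest component. If $u_i>v$, then $w_i:=u_i-v$ belongs to $H_0^1(\Pi)$ and solves $-\Delta w_i+\omega w_i=u_i^{p-1}-v^{p-1}$. As is usual for convex nonlinearities (see e.g.\ \cite{Fu}), the larger solution is unstable:
\begin{equation}\label{unst}
\int_\Pi\big(|\nabla w_i|^2+\omega w_i^2-(p-1)u_i^{p-2}w_i^2\big)=\int_\Pi\big(u_i^{p-1}-v^{p-1}-(p-1)u_i^{p-2}w_i\big)w_i<0 .
\end{equation}
Regard $w_i$ as an element of $H^1(\B_N)$ supported on the $i$--th page. If two components were larger than $v$, then by \eqref{unst} the second variation of $F_\tau+\f\omega2\|\cdot\|_2^2$ at $u$ would be negative definite on a two--dimensional space. Such a space contains a nonzero function orthogonal to $u$ in $L^2(\B_N)$, and this contradicts the minimality of $u$ at fixed mass.
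\end{proof}

To exclude the exceptional page, we use it to build a path of functions on $\R^n$. For $w\in H^1(\Pi)$ and $\omega$ as in \eqref{omega}, set
\[
A(w):=E(w)+\f\omega2\|w\|_2^2,\qquad I(w):=\|\nabla w\|_2^2+\omega\|w\|_2^2-\|w\|_p^p,
\]
so that
\begin{equation}\label{AI}
A(w)=\f12I(w)+\f{p-2}{2p}\|w\|_p^p .
\end{equation}

\begin{lemma}\label{lem:key}
Let $N\geq3$, $\tau>0$, and let $u=(U,v,\dots,v)$ attain $K_N(\tau)$, with $U>v>0$. Then
\begin{equation}\label{key}
q(N-2)A(v)\leq\tau D(u)<N\,I(v).
\end{equation}
\end{lemma}

\begin{proof}
Set $w:=U-v\in H_0^1(\Pi)$. Testing the equations of $v$ and $U$ with $w$ gives
\begin{equation}\label{tests}
\int_\Pi(\nabla v\cdot\nabla w+\omega vw)=\int_\Pi v^{p-1}w,\qquad\int_\Pi(|\nabla w|^2+\omega w^2)=\int_\Pi(U^{p-1}-v^{p-1})w .
\end{equation}
We choose $\varphi=(v,\dots,v)$ in \eqref{EL} and use the first identity in \eqref{tests}. The result is
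\[
\begin{split}
\tau D(u)&=(N-1)I(v)+\int_\Pi\big(\nabla U\cdot\nabla v+\omega Uv-U^{p-1}v\big)\\
&=N\,I(v)-\int_\Pi Uv\,(U^{p-2}-v^{p-2}).
\end{split}
\]
This proves the second inequality in \eqref{key}. In particular $I(v)>0$.

Consider now the continuous path in $H^1(\B_2)=H^1(\R^n)$ formed by $(sv,sv)$, $s\in[0,1]$, followed by $(v+sw,v)$, $s\in[0,+\infty)$. On the first part, $\f d{ds}A(sv)\geq sI(v)\geq0$. On the second part, by \eqref{tests},
\[
\f d{ds}A(v+sw)=\int_\Pi\Big((1-s)v^{p-1}+sU^{p-1}-\big((1-s)v+sU\big)^{p-1}\Big)w .
\]
By convexity, this is non--negative for $s\leq1$ and non--positive for $s\geq1$. The maximum of $E+\f\omega2\|\cdot\|_2^2$ along the path is therefore $A(U)+A(v)$.

We bound this maximum from below as in the comparison between action and energy levels of \cite{DST,JL}. The mass runs from $0$ to $+\infty$ along the path, so it equals $1$ at some point. By \eqref{Rn},
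\[
A(U)+A(v)\geq-\theta+\f\omega2 .
\]
On the other hand, by Lemma \ref{lem:basic}(ii),
\[
A(U)+(N-1)A(v)-\f\tau qD(u)=K_N(\tau)+\f\omega2\leq-\theta+\f\omega2 .
\]
Subtracting gives the first inequality in \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By \eqref{scale} and Lemma \ref{lem:order}, we only have to show that \eqref{symm} fails if some $u=(U,v,\dots,v)$, with $U>v>0$, attains $K_N(\tau(\mu))$. By \eqref{key} and \eqref{AI}, we have $A(v)>0$ and $q(N-2)A(v)<2NA(v)$. Hence $N<\f{2q}{q-2}$.

Let now $q=\f p2+1$, so that $\tau(\mu)=1$. Set $T:=\|\partial_xv\|_2^2$ and $P:=\|v\|_p^p$. We claim that $A(v)=T$. Let $u^\ell$ be obtained from $u$ by replacing its second component with $v_\ell(y,x):=v(y,x/\ell)$, which has the same trace. The smooth function $(s,\ell)\mapsto F(su^\ell)$ has a minimum at $(1,1)$ under the constraint $\|su^\ell\|_2^2=1$. Differentiating in $s$ shows that the Lagrange multiplier is the one in \eqref{omega}. Differentiating in $\ell$ then shows that
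\[
A(v_\ell)=\f T{2\ell}+\ell\Big(A(v)-\f T2\Big)
\]
is stationary at $\ell=1$, which is the claim.

The first two inequalities in \eqref{trace}, applied to $v$, give $D(u)\leq q\sqrt{PT}$. So \eqref{key} implies both $P\geq(N-2)^2T$ and $I(v)>\f{2(N-2)}NT$. Inserting these in \eqref{AI},
\[
T>\f{N-2}N\,T+\f{p-2}{2p}(N-2)^2\,T,
\]
that is, $N(N-2)^2<\f{4p}{p-2}$.
\end{proof}

\section{Proof of Theorems \ref{thm1}--\ref{thm2}}\label{sec:main}

Both theorems are consequences of the following result on the coupling constant. For $N\geq3$ set
\[
\tau_N:=\inf\{\tau>0\,:\,K_N(\tau)<-\theta\},
\]
which is finite by Lemma \ref{lem:basic}(ii).

\begin{proposition}\label{prop:tau}
Let $N\geq3$. Then $\tau_N>0$ and, for $\tau>0$, the infimum $K_N(\tau)$ is attained if and only if $\tau\geq\tau_N$. Furthermore $\tau_N<\tau_{N+1}$, and $\tau_NN^{-q/2}$ has a finite positive limit as $N\to+\infty$.
\end{proposition}

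\begin{proof}
\textit{Step 1. Non--existence.} If $\tau\leq1$ and $K_N(\tau)<-\theta$, pick $u\in H_1^1(\B_N)$ with $F_\tau(u)<-\theta$. Lemmas \ref{lem:gap} and \ref{lem:basic}(i) give $\delta\leq\tau D(u)\leq C\tau$, with $\delta$ and $C$ independent of $\tau$. Hence $\tau_N>0$. By Lemma \ref{lem:basic}(ii), $K_N=-\theta$ on $[0,\tau_N]$ and $K_N<-\theta$ on $(\tau_N,+\infty)$.

Suppose that $u$ attains $K_N(\tau)$ for some $\tau\in(0,\tau_N)$. Then $D(u)>0$ by Lemma \ref{lem:order}, and we reach the contradiction $K_N(\tau_N)\leq F_{\tau_N}(u)<F_\tau(u)=-\theta$.

\smallskip
\textit{Step 2. Existence.} For $\tau>\tau_N$ it is enough to apply Proposition \ref{prop:comp}. For $\tau=\tau_N$, choose $u^j\in H_1^1(\B_N)$ with $F_{\tau_N+1/j}(u^j)<-\theta$. By Lemma \ref{lem:basic}(i), $D(u^j)$ is bounded, so that
\[
F_{\tau_N}(u^j)\leq-\theta+o(1)=K_N(\tau_N)+o(1).
\]
By \eqref{gap}, $\liminf_jD(u^j)>0$, and Proposition \ref{prop:comp} applies again.

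\smallskip
\textit{Step 3. Monotonicity in $N$.} Let $u$ attain $K_{N+1}(\tau_{N+1})=-\theta$. By Lemma \ref{lem:order}, two of its components coincide with the same function $v\not\equiv0$. Replace these two pages by a single page carrying $v(y,x/2)$. The new function belongs to $H_1^1(\B_N)$, and it has the same trace, the same $L^p$ norm and the same $L^2$ norm of $\nabla_y$ as $u$. The contribution of these pages to $\|\partial_xu\|_2^2$ drops from $2\|\partial_xv\|_2^2$ to $\f12\|\partial_xv\|_2^2$. Thus $K_N(\tau_{N+1})<-\theta$, that is, $\tau_N<\tau_{N+1}$.

\smallskip
\textit{Step 4. Asymptotics.} For $r,s\geq0$ set
\[
L(r,s):=\inf_{w\in H_1^1(\Pi)}\Big(\f12\|\nabla w\|_2^2-\f rp\|w\|_p^p-\f sqD(w)\Big).
\]
As in Lemma \ref{lem:basic}, $L$ is finite and locally Lipschitz. Mass--preserving dilations show that
\[
L(0,s)=-\ell_0\,s^{\f4{2-n(q-2)}}\qquad\text{for some }\ell_0\in(0,+\infty).
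\]
If $N\geq\f{2q}{q-2}$, the minimizers for $K_N(\tau_N)$ are symmetric, by Lemmas \ref{lem:order}--\ref{lem:key} and \eqref{AI}. Writing symmetric functions as $N^{-1/2}(w,\dots,w)$, we get
\[
L(N^{1-p/2},s_N)=-\theta,\qquad s_N:=\tau_NN^{-q/2}.
\]
In particular $L(0,s_N)\geq-\theta$, so $(s_N)$ is bounded. By the Lipschitz continuity of $L$, $L(0,s_N)\to-\theta$. Therefore $s_N\to(\theta/\ell_0)^{\f{2-n(q-2)}4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{scale} and Proposition \ref{prop:tau}, there is a ground state at mass $\mu$ exactly when $\tau(\mu)\geq\tau_N$. The exponent of $\mu$ in $\tau(\mu)$ has the sign of $q-\f p2-1$. All the assertions follow on setting
\[
\mu_N:=\tau_N^{\f{4-n(p-2)}{2q-p-2}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Now $\tau(\mu)=1$ for every $\mu$. For $N=2$, testing with a positive minimizer of \eqref{Rn} gives $K_2(1)<-\theta$, and ground states exist by Proposition \ref{prop:comp}. For $N\geq3$ they exist exactly when $\tau_N\leq1$. Since $\tau_N$ increases to $+\infty$, we can take as $N_{n,p}$ the largest $N\geq3$ with $\tau_N\leq1$, or $N_{n,p}=2$ if there is none.
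\end{proof}

\section{Proof of Proposition \ref{prop4}}\label{sec:num}

Throughout this section $q=\f p2+1$, and $-\sigma_N$ denotes the infimum of $F$ among the symmetric functions in $H_1^1(\B_N)$. We first compare $\sigma_N$ with $\theta$, with an error that does not depend on the dimension.

\begin{lemma}\label{lem:red}
Let $N\geq3$. If $R(N)<e^{-9b}$, then $\sigma_N>\theta$. If $R(N)>e^{9b}$, then $\sigma_N<\theta$.
\end{lemma}

\begin{proof}
By \eqref{range}, $(n-1)b<1$. Hence, for $\alpha,d>0$, the quantity
\[
J(\alpha,d):=-\inf_{\psi\in H_1^1(\R^{n-1})}\Big(\f\alpha2\|\nabla\psi\|_2^2-d\int_{\R^{n-1}}|\psi|^{2+4b}\,dy\Big)
\]
is finite and positive. By scaling, $J(\alpha,d)=J(1,d\alpha^{-(n-1)b})$, and $J(1,\cdot)$ is strictly increasing. Set $d_N:=\theta_1R(N)^{-2b}$.

Let $u\in H_1^1(\B_N)$ be symmetric and let $\psi(y):=\|u(y,\cdot)\|_{L^2(S_N)}$. Then $\psi\in H_1^1(\R^{n-1})$ and $\|\nabla\psi\|_2\leq\|\nabla_yu\|_2$. Applying \eqref{star} for almost every $y$, we get $\sigma_N\leq J(1,d_N)$.

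Conversely, let $\eta$ be the minimizer in \eqref{star} with $m=1$. Given a non--negative $\psi\in C_c^\infty(\R^{n-1})$ of mass one, define
\[
u(y,x):=\psi(y)^{1+b}\,\eta\big(\psi(y)^{2b}x\big).
\]
For each $y$, the function $u(y,\cdot)$ is the minimizer in \eqref{star} with $m=\psi(y)^2$. Moreover,
\[
\nabla_yu=\psi^b\,(\eta+2b\Lambda\eta)(\psi^{2b}x)\,\nabla\psi,\qquad\Lambda\eta:=x\eta'+\tfrac12\eta .
\]
Since $\Lambda\eta$ is orthogonal to $\eta$ in $L^2(S_N)$,
\[
\|\nabla_yu\|_2^2=\big(1+4b^2\|\Lambda\eta\|_2^2\big)\|\nabla\psi\|_2^2,\qquad\|\Lambda\eta\|_2^2=\|x\eta'\|_2^2-\tfrac14 .
\]
On each half--line $\eta=\eta(0)e^{-G}$, where $G(0)=0$ and $G'(x)=\sqrt\omega\tanh\big(\f{p-2}2\sqrt\omega(x+a)\big)$ is non--negative, increasing and concave. Thus $xG'(x)\leq2G(x)\leq G(2x)$. Using also $G^2e^{-G}\leq4e^{-2}$, we find
\[
\int_0^\infty x^2(G')^2e^{-2G}\,dx\leq\f{16}{e^2}\int_0^\infty e^{-G}\,dx\leq\f{32}{e^2}\int_0^\infty e^{-2G}\,dx .
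\]
Hence $\|\Lambda\eta\|_2^2\leq\f92$, and $\sigma_N\geq J(1+18b^2,d_N)$. As $(n-1)b<1$, we have proved that
\[
J(1,d_Ne^{-18b^2})\leq\sigma_N\leq J(1,d_N).
\]
The same argument applies to $E$ on $\R^n=\R^{n-1}\times\R$, with the soliton of mass one in place of $\eta$ (so that $a=0$). It gives
\[
J(1,\theta_1e^{-18b^2})\leq\theta\leq J(1,\theta_1).
\]
If $R(N)<e^{-9b}$, then $d_Ne^{-18b^2}>\theta_1$. If $R(N)>e^{9b}$, then $d_N<\theta_1e^{-18b^2}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop4}]
Set $\eps:=p-2$, $\kappa:=\f{4-p}{p-2}$ and $M:=N_{1,p}$. We first show that
\begin{equation}\label{Masym}
M\sqrt{\eps|\log\eps|}\to2\qquad\text{as }\eps\to0^+ .
\end{equation}
Fix $c>0$ and let $N$ be the integer part of $c/\sqrt{\eps|\log\eps|}$. Then $t_N\to0$ and $\kappa t_N^2=(2c^{-2}+o(1))|\log\eps|$. The integral $\I(0)$ is comparable to $\kappa^{-1/2}$, and
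\[
\kappa^{-1/2}\big(1-(t_N+\kappa^{-1/2})^2\big)^\kappa\leq\I(t_N)\leq\int_{t_N}^\infty e^{-\kappa s^2}\,ds\leq\kappa^{-1/2}e^{-\kappa t_N^2}.
\]
It follows that $R(N)=\eps^{2c^{-2}-\f12+o(1)}$. This tends to $0$ if $c<2$ and to $+\infty$ if $c>2$. Since $R$ is increasing, \eqref{Masym} follows from \eqref{N1}.

By \eqref{Masym}, $bM\to0$ and $\eps M^3\to+\infty$. So there is $\eps_0>0$, not depending on $n$, such that for $\eps<\eps_0$
\begin{equation}\label{eps0}
M\geq4,\qquad9b\leq\f1{M+2},\qquad(M+2)M^2\geq\f{4p}{p-2}.
\end{equation}
Recall that $R(N)/N$ is increasing and that $R(M)\leq1<R(M+1)$. On the one hand,
\[
R(M-1)\leq1-\f1M<e^{-9b}.
\]
By Lemma \ref{lem:red}, $K_{M-1}(1)\leq-\sigma_{M-1}<-\theta$, and Proposition \ref{prop:comp} gives $N_{n,p}\geq M-1$. On the other hand,
\[
R(M+2)>\f{M+2}{M+1}\geq e^{\f1{M+2}}\geq e^{9b},
\]
so that $\sigma_{M+2}<\theta$. By \eqref{eps0} and Theorem \ref{thm3}, a ground state on $\B_{M+2}$ would be symmetric. This would give $-\sigma_{M+2}=K_{M+2}(1)\leq-\theta$, a contradiction. Hence $N_{n,p}\leq M+1$. Together with \eqref{Masym}, these two bounds complete the proof.
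\end{proof}

\end{document}
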